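# ONE CLOSED WALK IS ENOUGH TO SETTLE GRAHAM'S SCHUR TRIPLE PROBLEM!

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof that the fewest monochromatic Schur triples in a 2-coloring of $[1,n]$ is $n^2/22+O(n)$. The lower bound needs no cases and no computer. It rests on the fact that a closed walk comes down every step that it goes up. The same argument gives the exact minimum for every $n$ when ordered triples are counted.

**Thirty Years Ago, in Tianjin:** Ron Graham offered a hundred dollars for an answer to the following question (see also [GRR]).

**Problem:** Each of $1,\dots,n$ is painted red or blue. Let $F$ count the triples $\{i,j,i+j\}$, with $1\le i<j$ and $i+j\le n$, that receive a single color. How small can $F$ be, for large $n$?

The answer, $n^2/22+O(n)$, is due to Robertson and Zeilberger [RZ] and, independently, to Schoen [S]. We prove it from scratch. Put $x_i=1$ if $i$ is red and $x_i=-1$ if $i$ is blue, and drop the condition $i<j$. This leads to the

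**Ordered Problem:** Minimize
$$
T:=\#\{(i,j):\ i,j\ge1,\ i+j\le n,\ x_i=x_j=x_{i+j}\}.
$$

At most $n/2$ of these pairs have $i=j$, so $0\le T-2F\le n/2$. Our task is therefore to show that $\min T=n^2/11+O(n)$. Throughout, $m$ is the size of the larger color class.

**The Walk:** For $0\le i\le n$, let $w_i$ be the number of reds among the first $i$ integers of $[1,n]$, minus the number of reds among the last $i$. Then $w_0=w_n=0$, and
$$
w_i-w_{i-1}=\tfrac12(x_i-x_{n+1-i})\in\{0,x_i\}.
$$
So $w$ is a closed walk that *can rise only at a red integer and fall only at a blue one.* Canceling common terms, we also have
$$
\sum_{j=1}^{n-i}(x_j-x_{i+j})=(x_1+\dots+x_i)-(x_{n-i+1}+\dots+x_n)=2w_i. \tag{1}
$$

**Counting Along the Walk:** The expression $1+x_ix_j+x_ix_{i+j}+x_jx_{i+j}$ equals $4$ on a monochromatic triple and $0$ on any other. Regrouping its terms,
$$
4T=\sum_{\substack{i,j\ge1\\ i+j\le n}}\Big[\,1+2x_ix_{i+j}+x_jx_{i+j}+x_i(x_j-x_{i+j})\,\Big].
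$$
Each of $(i,i+j)$ and $(j,i+j)$ runs exactly once through the $\binom n2$ pairs $k<l$ in $[1,n]$. Moreover,
$$
2\sum_{k<l}x_kx_l=\Big(\sum_k x_k\Big)^2-n=(2m-n)^2-n.
$$
Using (1) on the last term in the bracket, we get
$$
8T=n^2-4n+3(2m-n)^2+4\sum_{i=1}^n x_iw_i. \tag{2}
$$

**Round-Trip Lemma:**
$$
\sum_{i=1}^n x_iw_i\ \ge\ -\frac{(m-1)^2}{4}.
$$

**Proof:** Let $-p\le0$ and $q\ge0$ be the lowest and highest values of the walk, and put $h=p+q$. The walk is closed, so for each of the $h$ integers $k$ with $-p<k\le q$ it steps at least once from $k-1$ up to $k$, and at least once from $k$ down to $k-1$. Mark one step of each kind. The first occurs at a red $i$, where $x_iw_i=k$. The second occurs at a blue $i$, where $x_iw_i=-(k-1)$. Together they contribute $1$ to the sum.

At most $m-h$ integers of each color remain unmarked. Each red one contributes at least $-p$, and each blue one at least $-q$. Hence the sum is at least
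$$
h-(m-h)(p+q)=-h(m-1-h)\ge-\frac{(m-1)^2}{4}.\qquad\blacksquare
$$

**Out Comes the Eleven:** Insert the lemma into (2) and complete the square:
$$
8T\ \ge\ n^2-4n+3(2m-n)^2-(m-1)^2\ =\ \frac{(11m-6n+1)^2+8(n-2)^2}{11}-4.
$$
Thus every coloring satisfies
$$
T\ \ge\ \frac{(n-2)^2}{11}-\frac12. \tag{3}
$$

**Three Blocks Attain It:** Write $n=2a+d+t$ with integers $a,d,t\ge0$. Paint the first $a$ integers red, the next $a+d$ blue, and the last $t$ red. We sort the pairs $(i,j)$ counted by $T$ according to the block that contains $i+j$.

- The first block accounts for $\binom a2$ pairs.
- In the second block we need $i,j>a$ and $(i-a)+(j-a)\le d$, which gives $\binom d2$ pairs.
- In the third block $i+j>2a$, so one of the two red summands also lies in the third block. That summand and the sum can be chosen in $\binom t2$ ways, giving at most $2\binom t2$ ordered pairs.

Therefore
$$
T\le\binom a2+\binom d2+2\binom t2. \tag{4}
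$$
Take $t=\lfloor n/11\rfloor$, $a=4t$ and $d=n-9t=2t+O(1)$. The right side of (4) is then $11t^2+O(n)=n^2/11+O(n)$. Together with (3) and $F=T/2+O(n)$, this proves the

**Theorem:** *The minimum of $F$ over all 2-colorings of $[1,n]$ is $n^2/22+O(n)$.* $\blacksquare$

**A Bonus, the Exact Answer:** *For every $n\ge1$, the minimum of $T$ is the integer nearest to $(n-2)^2/11$.*

**Proof:** This is clear for $n=1$. For $n\ge2$ we only have to round more carefully in (4). Put $\lambda=(n-2)/11\ge0$ and write
$$
a=4\lambda+\tfrac12+\alpha,\qquad d=2\lambda+\tfrac12+\delta,\qquad t=\lambda+\tfrac12+\tau.
$$
Choose an integer $t$ with $|\tau|\le\frac12$, and then an integer $a$ with $|\alpha+\frac25\tau|\le\frac12$. Set $d=n-2a-t$, which means that $2\alpha+\delta+\tau=0$. Then
$$
E:=\alpha^2+\delta^2+2\tau^2=5\big(\alpha+\tfrac25\tau\big)^2+\tfrac{11}{5}\tau^2\le\tfrac95.
$$
In particular $|\alpha|,|\delta|,|\tau|<\frac32$, so the integers $a,d,t$ exceed $-1$ and are nonnegative. Since $\binom y2=\frac12(y-\frac12)^2-\frac18$, inequality (4) becomes
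$$
T\le 11\lambda^2+\frac E2-\frac12\le\frac{(n-2)^2}{11}+\frac25.
$$
By this and (3), the integer $\min T$ lies within $\frac12$ of $(n-2)^2/11$. $\blacksquare$

**Note on Earlier Work:** The proof in [RZ] proceeds by classifying the local minima of $F$, and the optimal three-block coloring comes from there. Further proofs were given by Datskovsky [D] and by Thanatipanonda [T], the latter using a computer optimization over eleven intervals.

The closest argument to ours is Datskovsky's, in the elementary form given by Thanatipanonda and Wong [TW, Section 2]. The overall plan is theirs: reduce triples to pairs, in the manner of Goodman [G], compare $i$ with $n+1-i$, and finish with a quadratic in $m$. Up to $O(n)$, our $-\sum x_iw_i$ is their quantity $D$, and our lemma is their bound $D\le m^2/4$. They reach that bound by sorting the mirror pairs $\{i,n+1-i\}$ into four color types and tabulating the sixteen ways in which two such pairs interact. What is new here is the walk, together with the cancellation of its up-steps against its down-steps. This replaces the classification and the table, and it leaves no error terms.

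The exact value was found by Koutschan and Wong [KW], in the equivalent form $\lfloor(n^2-4n+6)/11\rfloor$; they also have the count (4). They assume, on the basis of [RZ] and [S], that an optimal coloring has three blocks, and then treat the eleven residues of $n$ with computer algebra. Inequality (3) applies to all colorings, so neither step is needed here.
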